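\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\pa}{\partial}
\newcommand{\ti}{\widetilde}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Miura and Cole--Hopf transformations in higher order]
{The Miura and Cole--Hopf transformations in higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Gelfand--Dickey flow, a real factorization of the Lax operator at one time is shown to extend to a nonsingular solution of the modified flow, under an Osgood growth condition. The condition is optimal when the order of the flow is a proper divisor of the order of the operator. For the Boussinesq equation we determine the range of the Miura transformation without any growth condition, and we prove that real smooth solutions of the modified Boussinesq system are unique, whatever their behavior at infinity.
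\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to invert the Miura transformation for Lax operators of arbitrary order without creating singularities, and to show that in order three a Cole--Hopf transformation lets one do so with no restriction on growth at infinity.

We begin with the classical case. Miura \cite{Mi68} found that $V=\phi^2+\phi_x$ solves the KdV equation if $\phi$ solves the mKdV equation. The converse, due to Gesztesy and Simon \cite{GS90} (see also \cite{GSS91}), was given the following short form by Gesztesy and Holden \cite[Theorem 2.2]{GH}: if $V$ solves the KdV equation and
\begin{equation}\label{kdvlax}
\psi_{xx}=V\psi,\qquad \psi_t=2V\psi_x-V_x\psi,\qquad \psi>0,
\end{equation}
then $\psi_x/\psi$ solves the mKdV equation. Positivity for all $x$ and $t$ is a hypothesis of that theorem. Since the second equation in \eqref{kdvlax} is a transport equation, positivity at one time suffices as long as the characteristics exist globally. This idea goes back to Lax \cite{La74}. Kappeler, Perry, Shubin, and Topalov \cite{KPST08} carried it out for $|V|\le C(1+|x|)$.

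Now fix integers $m,n\ge2$, write $\pa=\pa_x$, and consider the Gelfand--Dickey (GD) equation
\begin{equation}\label{GD}
L_t=[P,L],\qquad L=\pa^n+\sum_{j=2}^nq_j\pa^{n-j},\qquad P=(L^{m/n})_+,
\end{equation}
where $(\,\cdot\,)_+$ denotes the differential part (see \cite{Di03}). By a \emph{factorization} of $L$ we mean a real $\phi=(\phi_1,\dots,\phi_n)$ with
\begin{equation}\label{miura}
L=A_n\cdots A_1,\qquad A_j=\pa-\phi_j .
\end{equation}
This is the Miura transformation of order $n$. It forces $\sum_j\phi_j=0$, and its solvability is the classical property of disconjugacy \cite{Po22}, \cite{Co71}. Put $L_0=L$, $L_j=A_j\cdots A_1A_n\cdots A_{j+1}$, and $P_j=(L_j^{m/n})_+$. The modified equation is the Drinfeld--Sokolov (DS) system \cite{KW81}, \cite{DS85},
\begin{equation}\label{DS}
A_{j,t}=P_jA_j-A_jP_{j-1},\qquad 1\le j\le n.
\end{equation}
It implies that each $L_j$ solves the GD equation. For $n=2$ and $m=3$ one recovers the KdV and mKdV equations after rescaling time.

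The algebraic passage from \eqref{GD} back to \eqref{DS} is well understood \cite{Ad81}, \cite{GRW93}, \cite{GRUW94}, \cite{TW15}. It gives a smooth solution where $n-1$ Wronskians do not vanish. For $n\ge3$ these do not obey transport equations, and we know of no earlier result that keeps them away from zero for general nondecaying, nonperiodic coefficients. (For the periodic setting see \cite{OK90}.)

Next we recall the Cole--Hopf transformation \cite{Co51}, \cite{Ho50}, whose analogy with Miura's is the subject of \cite{GH}. It relates solutions of the Burgers equation to positive solutions of the heat equation. By Widder's theorem \cite{Wi44}, solutions of the Burgers equation are therefore unique without growth conditions. For $n=3$ and $m=2$ the two transformations merge. Here
\begin{equation}\label{LB}
L=\pa^3+\tfrac32u\pa+\tfrac34(u_x+w),\qquad P=\pa^2+u,
\end{equation}
equation \eqref{GD} is the ``good'' Boussinesq system
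\begin{equation}\label{Bsq}
u_t=w_x,\qquad w_t=-\big(u^2+\tfrac13u_{xx}\big)_x,
\end{equation}
and \eqref{DS} is the modified Boussinesq system \cite{FG81}, \cite{GRW93}, \cite{CL23},
\begin{equation}\label{mBsq}
\phi_{j,t}=\big(\phi_j^2-\tfrac13|\phi|^2+\tfrac13(\phi_{j+2}-\phi_{j+1})_x\big)_x,
\qquad \phi_1+\phi_2+\phi_3=0,
\end{equation}
with indices taken mod $3$. The time equation of the Lax pair is the heat equation $\psi_t=\psi_{xx}+u\psi$, and $-2\phi_1$ is the Cole--Hopf transform of a positive solution of it.

We prove the following.
\begin{enumerate}
\item For all $m$ and $n$, every factorization at a single time extends to a nonsingular solution of \eqref{DS}, provided the coefficients obey an Osgood growth condition (Theorem \ref{tOsgood}). For $m\le4$ no derivatives of the coefficients enter this condition.
\item If $m$ is a proper divisor of $n$, the Osgood condition cannot be relaxed (Theorem \ref{tSharp}).
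\item A solution of \eqref{Bsq}, of arbitrary growth, is the Miura transform of a solution of \eqref{mBsq} if and only if $L(t)$ has a factorization for each $t$. In that case every factorization at one time extends (Theorem \ref{tRange}).
\item Solutions of \eqref{mBsq}, of arbitrary growth, are determined by their values at one time (Theorem \ref{tUnique}).
\end{enumerate}

All functions of $x$ and $t$ are real and $C^\infty$ unless stated otherwise. Solutions are defined on $\bbR\times I$, where $I$ is an open interval and $t_0\in I$. We write $|\cdot|$ for the Euclidean norm. A \emph{Lax solution} for the value $\lambda$ is a function satisfying $L\psi=\lambda\psi$ and $\psi_t=P\psi$. Given $\psi_1,\dots,\psi_n$, we denote the Wronskian of the first $j$ of them by $W_j$, and set $W_0=1$.

\section{The Miura transformation}

We first record the algebra. It is known (see \cite{Ad81}, \cite{GRUW94}), and \eqref{ident} is the analogue of the identity in \cite[Lemma 2.1]{GH}.

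\begin{lemma}\label{lAlg}
\textup{(i)} Assume \eqref{miura}, and let $\chi$ be nowhere zero with $A_j\chi=0$. Then
\begin{equation}\label{ident}
P_jA_j-A_jP_{j-1}-A_{j,t}=\Big(\frac1\chi\big(\chi_t-P_{j-1}\chi\big)\Big)_x .
\end{equation}
\textup{(ii)} If $L$ solves \eqref{GD}, then each solution of $L(t_0)\psi=\lambda\psi$ is the initial value of exactly one Lax solution on $\bbR\times I$.

\noindent\textup{(iii)} Let $L$ solve \eqref{GD} and let a factorization of $L(t_0)$ be given. Choose Lax solutions $\psi_1,\dots,\psi_n$ for $\lambda=0$ such that, at $t_0$, the first $j$ of them span $\ker(A_j\cdots A_1)$ for each $j$. The factorization extends to a solution of \eqref{miura}, \eqref{DS} on $\bbR\times I$ if and only if no $W_j$ vanishes there. The extension is then unique, namely
\begin{equation}\label{phiW}
\phi_j=\pa\ln|W_j/W_{j-1}| .
\end{equation}
\end{lemma}

\begin{proof}
(i) From $L_jA_j=A_jL_{j-1}$ we get $L_j^{m/n}A_j=A_jL_{j-1}^{m/n}$. Hence $P_jA_j-A_jP_{j-1}$ has order zero. Apply it to $\chi$, and use $A_jf=\chi(f/\chi)_x$ and $-A_{j,t}=(\chi_t/\chi)_x$.

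(ii) Equation \eqref{GD} says that $\pa_t-P$ commutes with $L$. Let $e_1,\dots,e_n$ be the basis of $\ker(L(t)-\lambda)$ with unit Cauchy data at $x=0$. Then $(\pa_t-P)e_j=\sum_ic_{ij}(t)e_i$. Thus $\sum_ja_j(t)e_j$ is a Lax solution precisely when $a'+ca=0$.

(iii) If no $W_j$ vanishes, define $\phi$ by \eqref{phiW}. The classical Frobenius formula reads
\begin{equation}\label{frob}
A_j\cdots A_1f=W(\psi_1,\dots,\psi_j,f)/W_j,
\end{equation}
and gives \eqref{miura}. The first $j$ equations in \eqref{DS} imply
\begin{equation}\label{inter}
(\pa_t-P_j)A_j\cdots A_1=A_j\cdots A_1(\pa_t-P).
\end{equation}
If they hold, then $\chi=A_j\cdots A_1\psi_{j+1}=W_{j+1}/W_j$ solves $\chi_t=P_j\chi$, and the next equation follows from \eqref{ident}. Induction from $j=0$ proves \eqref{DS}.

Conversely, suppose that $\phi$ is an extension. For $i\le j$ the function $A_j\cdots A_1\psi_i$ is a Lax solution for $L_j$ by \eqref{inter}. It vanishes at $t_0$, and hence identically. So $\psi_1,\dots,\psi_j$ is a basis of $\ker(A_j\cdots A_1)$ at all times. Therefore $W_j\neq0$ and $\pa\ln|W_j|=\phi_1+\dots+\phi_j$.
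\end{proof}

The next lemma says that a factorization is controlled by $L$ in the interior of any interval on which it exists. For $n=2$ this is a familiar property of the Riccati equation (cf.\ \cite{KPST05}).

\begin{lemma}\label{lInt}
Assume \eqref{miura} on an interval, and let $C$ denote constants depending only on $n$.

\noindent\textup{(i)} For every $\zeta$ with compact support in the interval,
\begin{equation}\label{ric}
\int\zeta^2|\phi|^2\,dx\le-4\int\zeta^2q_2\,dx+C\int\zeta_x^2\,dx .
\end{equation}
\textup{(ii)} Let $N$ be the unipotent lower triangular matrix for which
\[
(f,f',\dots,f^{(n-1)})^\top=N\,(f,A_1f,\dots,A_{n-1}\cdots A_1f)^\top\quad\text{at }x=0
\]
for all $f$. If the interval is $[-1,1]$ and all $|q_j|\le1$, then $\|N\|+\|N^{-1}\|\le C$.
\end{lemma}

\begin{proof}
Expanding \eqref{miura} and using $\sum_j\phi_j=0$, we find
$\frac12|\phi|^2=-q_2-\sum_j(n-j)\phi_j'$.
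Multiply by $\zeta^2$, integrate by parts, and absorb $\frac14\int\zeta^2|\phi|^2$ on the left. This proves (i).

For (ii), let $e_j\in\ker L$ be the solution for which $y=(e_j,A_1e_j,\dots,A_{n-1}\cdots A_1e_j)$ is the $j$th unit vector at $0$. Then $|y'|\le(|\phi|+1)|y|$, so (i) yields $|e_j|\le C$ on $[-\frac12,\frac12]$. On that interval the equation $Le_j=0$ and the interpolation inequalities $\|f^{(i)}\|_\infty\le\varepsilon\|f^{(n)}\|_\infty+C_\varepsilon\|f\|_\infty$, $i<n$, bound the first $n$ derivatives of $e_j$. The Cauchy data of the $e_j$ are the columns of $N$, and $\det N=1$.
\end{proof}

We assign the weight $j+\ell$ to $\pa^\ell q_j$, and put
\[
\mathcal I=\{(j,\ell): 2\le j\le n,\ \ell\ge0,\ \text{and }\ell=0\text{ or }j+\ell\le m-2\}.
\]

\begin{lemma}\label{lStep}
There is $\tau=\tau(m,n)>0$ with the following property. Let $J$ be an interval, and let $L$ solve \eqref{GD} on $[-1,1]\times J$ with $|\pa^\ell q_j|\le1$ for $(j,\ell)\in\mathcal I$. Let $\psi_1,\dots,\psi_n$ be Lax solutions for $\lambda=0$ such that no $W_j$ vanishes on $[-1,1]\times\{s\}$. Then no $W_j(0,t)$ vanishes for $t\in J$ with $|t-s|\le\tau$.
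\end{lemma}

\begin{proof}
Let $\psi$ be a Lax solution for $\lambda=0$, and let $v(t)=(\psi,\dots,\pa^{n-1}\psi)(0,t)$. The equation $L\psi=0$ and its derivatives bound the $x$-derivatives of $\psi$ up to order $\max(n,m-2)$ by $C|v(t)|$ on $[-1,1]$. We claim that
\begin{equation}\label{weakP}
\Big|\int\zeta\,P\psi\,dx\Big|\le C\|\zeta\|_{C^m}|v(t)|,\qquad\zeta\in C_0^\infty((-1,1)).
\end{equation}
Indeed, $P=\pa^m+\sum_{i=2}^mp_i\pa^{m-i}$, where $p_i$ is a differential polynomial of weight $i$ in the $q_j$. In the leading term we move all derivatives onto $\zeta$. In a nonlinear monomial of $p_i$ every factor has weight at most $m-2$, and so is bounded. In a linear monomial $\pa^\ell q_j$ we integrate by parts $\ell$ times, which leaves at most $m-j\le m-2$ derivatives on $\psi$. This proves \eqref{weakP}.

Let $\zeta_\varepsilon$ be a mollifier of width $\varepsilon$. For $i<n$, the number $\pa^i\psi(0,t)$ differs from $\int\zeta_\varepsilon\pa^i\psi\,dx$ by at most $C\varepsilon|v(t)|$. By \eqref{weakP}, the time derivative of this integral is bounded by $C_\varepsilon|v(t)|$. Hence
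\[
|v(t)-v(s)|\le(C\varepsilon+C_\varepsilon|t-s|)\max|v|,
\]
with the maximum taken between $s$ and $t$. Given $\eta\in(0,1)$, choose first $\varepsilon$ and then $\tau$ so that the bracket is at most $\eta/2$ for $|t-s|\le\tau$. Then $\max|v|\le2|v(s)|$, and $|v(t)-v(s)|\le\eta|v(s)|$.

At time $s$, formula \eqref{phiW} gives a factorization on $[-1,1]$. A constant triangular change of basis multiplies each $W_j$ by a nonzero constant, so we may assume that the Wronski matrix at $(0,s)$ is the matrix $N$ of Lemma \ref{lInt}. The Wronski matrix at $(0,t)$ is then within $C\eta$ of $N$. As $N$ is bounded and its leading principal minors equal $1$, it suffices to take $\eta=\eta(n)$ small.
\end{proof}

We can now invert the Miura transformation.

\begin{theorem}\label{tOsgood}
Let $L$ solve \eqref{GD} on $\bbR\times I$. Suppose that for each compact interval $J\subset I$ there is a nondecreasing, not necessarily continuous, $h\colon[0,\infty)\to[1,\infty)$ such that
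\begin{equation}\label{osg}
\int_0^\infty\frac{dr}{h(r)}=\infty,\qquad
|\pa^\ell q_j(x,t)|\le h(|x|)^{(j+\ell)/(m-1)}
\end{equation}
for $(x,t)\in\bbR\times J$ and $(j,\ell)\in\mathcal I$. Then every factorization of $L(t_0)$ extends uniquely to a smooth solution of \eqref{miura}, \eqref{DS} on $\bbR\times I$.
\end{theorem}

\begin{proof}
Take $\psi_1,\dots,\psi_n$ as in Lemma \ref{lAlg}(iii). Fix $J\ni t_0$ and $\rho>0$. Starting from a large $r_0$ and $T_0=0$, define
\[
\kappa_i=h(r_i)^{1/(m-1)},\qquad r_{i+1}=r_i-\kappa_i^{-1},\qquad T_{i+1}=T_i+\tau\kappa_i^{-m},
\]
and stop at the first index $p$ with $r_p\le\rho+1$. Then $r_p\ge\rho$.

We claim that no $W_j$ vanishes for $|x|\le r_i$, $t\in J$, $|t-t_0|\le T_i$. This is true for $i=0$. Equation \eqref{GD} is invariant under the scaling $x\to\kappa x$, $t\to\kappa^mt$, $q_j\to\kappa^{-j}q_j$. For $|x_0|\le r_{i+1}$ we may therefore apply Lemma \ref{lStep} on $[x_0-\kappa_i^{-1},x_0+\kappa_i^{-1}]\subset[-r_i,r_i]$, with $s=t_0\pm T_i$ whenever this time lies in $J$. The claim follows by induction.

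Since $h(r_i)\le h(r+1)$ for $r\in[r_{i+1},r_i]$,
\[
T_p=\tau\sum_{i<p}\frac{r_i-r_{i+1}}{h(r_i)}\ge\tau\int_{\rho+1}^{r_0}\frac{dr}{h(r+1)}\longrightarrow\infty
\quad\text{as }r_0\to\infty .
\]
So no $W_j$ vanishes on $[-\rho,\rho]\times J$, and Lemma \ref{lAlg}(iii) applies.
\end{proof}

For the KdV equation, \eqref{osg} reads $|V|\le h(|x|)$, and the case of linear $h$ is the positivity result of \cite{KPST08}. When $n=2$ one could also argue by characteristics, so the main content of the theorem lies in the orders $n\ge3$. The next result shows that the divergence of the integral is essential.

\begin{theorem}\label{tSharp}
Let $n=dm$ with integers $d,m\ge2$, and let $h\colon[0,\infty)\to[1,\infty)$ be nondecreasing with $\int_0^\infty dr/h(r)<\infty$. There is a time-independent solution $L$ of \eqref{GD} with
\begin{equation}\label{sharpb}
|\pa^\ell q_j(x)|\le C_\ell\,h(|x|)^{(j+\ell)/(m-1)}\quad\text{for all }j,\ell,
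\end{equation}
such that, for every $c>0$, some factorization of $L$ at $t=0$ has no extension to any open interval containing $[-c,0]$.
\end{theorem}

\begin{proof}
Let $b$ be the convolution of $h(\max(|x|-2,0))^{-1/(m-1)}$ with a function $\varrho\ge0$ that is supported in $[-2,2]$ and has $\int\varrho=1$, $\int|\varrho'|\le1$. Then all derivatives of $b$ are bounded, and
\[
h(|x|)^{-1/(m-1)}\le b(x)\le1,\qquad|b'|\le1,\qquad\int b^{m-1}dx<\infty .
\]
Put $a=1/b$, so that $|\pa^\ell a|\le C_\ell a^{\ell+1}$, and define
\[
H=(\pa+a)^{m-1}\big(\pa-(m-1)a\big),\qquad L=H^d .
\]
Then $P=H$ commutes with $L$, so $L$ solves \eqref{GD}. The bounds \eqref{sharpb} follow by homogeneity.

For $\chi=\exp\big((m-1)\int_0^xa\big)$ we have $\chi^{-1}H\chi=(\pa+ma)^{m-1}\pa$ as operators. Set $g_0=1$ and
\[
g_i(x)=\int_{-\infty}^x\exp\Big(-m\int_y^xa\Big)g_{i-1}(y)\,dy,\qquad1\le i\le m-1 .
\]
Then $(\pa+ma)g_i=g_{i-1}$. Moreover $0<g_i\le b^i$ by induction, since $(\pa+ma)b^i=(m+ib')b^{i-1}\ge b^{i-1}$. We may thus define
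\[
f(x)=c+\int_{-\infty}^xg_{m-1}(y)\,dy,\qquad\psi_1(x,t)=\chi(x)\big(f(x)+t\big).
\]
Since $H(\chi f)=\chi$ and $H\chi=0$, the function $\psi_1$ is a Lax solution for $\lambda=0$. It is positive at $t=0$, and it has a zero for each $t$ slightly below $-c$.

By Lemma \ref{lAlg}(iii), it remains to find a factorization at $t=0$ with $A_1(\chi f)=0$. Write $L=D_n\cdots D_1$ for the factorization inherited from $H$, and let $E_j=\ker(D_j\cdots D_1)$. Then $\chi f\in E_{m+1}$, and
\[
D_j\cdots D_1(\chi f)=\chi g_{m-j}>0,\qquad1\le j\le m .
\]
Consider the complete flag formed by $\bbR\chi f$, the spaces $E_j+\bbR\chi f$ with $1\le j\le m$, and the spaces $E_j$ with $j>m+1$. By \eqref{frob}, each of these spaces has a nowhere vanishing Wronskian. Formula \eqref{phiW} now gives the factorization.
\end{proof}

\begin{remark}
Under the hypotheses of Theorem \ref{tOsgood}, the fiber of the Miura transformation over the solution $L$ is in bijection with the set of factorizations of $L(t_0)$. In particular, all the B\"acklund transforms $L_1,\dots,L_{n-1}$ built from these factorizations are nonsingular on $\bbR\times I$.
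\end{remark}

\section{The Cole--Hopf transformation}

From now on $n=3$ and $m=2$, with $L$ and $P$ as in \eqref{LB}. We impose no growth condition, and assume instead:
\begin{equation}\label{H}
\begin{gathered}
\text{for each $t\in I$, the operator $L(t)-\mu(t)$ has a factorization on $\bbR$,}\\
\text{where $\mu$ is some locally bounded real function.}
\end{gathered}
\end{equation}
This is the analogue of semiboundedness for a Schr\"odinger operator. The Miura transform of any solution of \eqref{mBsq} satisfies \eqref{H} with $\mu=0$. We fix one such factorization $L(t)-\mu(t)=A_3A_2A_1$ for each $t$ and call it $\phi(\cdot,t)$. No regularity of $\mu$ or $\phi$ in $t$ is assumed or used.

System \eqref{Bsq} is invariant under the \emph{reflection} $(x,w)\to(-x,-w)$ and the \emph{time reversal} $(t,w)\to(-t,-w)$. The first replaces $L$ by minus its mirror image. The second replaces $L$ by $-L^*$, where $L^*$ is the formal adjoint. Both preserve \eqref{H}. Time reversal also preserves \eqref{mBsq}, if $\phi$ is replaced by $-(\phi_3,\phi_2,\phi_1)$.

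The equation itself limits the growth of its solutions. We show this by the test function method (cf.\ \cite{MP01}).

\begin{lemma}\label{lKO}
Let $(u,w)$ solve \eqref{Bsq} on $\bbR\times I$, and let $J\subset I$ be a compact interval of positive length. Then
\begin{equation}\label{KO1}
\int_J\int_{-R}^Ru^2\,dx\,dt\le CR^5,\qquad R\ge1 .
\end{equation}
If \eqref{H} holds, there is a constant $C_0$ such that
\begin{equation}\label{KO2}
\int_{-4R}^{4R}|\phi(x,t)|\,dx\le C_0R^2,\qquad R\ge1,\ t\in J .
\end{equation}
\end{lemma}

\begin{proof}
We have $u_{tt}=-(u^2+\frac13u_{xx})_{xx}$. On $[0,R]$ put $\rho=(1-x/R)^6$ and $\sigma=(1-x/R)^4$, so that $\rho''=30R^{-2}\sigma$. Integration by parts gives
\[
30\int_0^R\sigma u^2\,dx=-R^2\int_0^R\rho u_{tt}\,dx-10\int_0^R\sigma''u\,dx+O(R^2).
\]
The error comes from boundary terms at $x=0$ and is locally uniform in $t$. Multiply by $\chi=\chi_0^4$, where $\chi_0\in C_0^\infty(I)$ equals $1$ on $J$, and integrate in $t$, moving both time derivatives onto $\chi$. We have $|\chi''|\le C\chi^{1/2}$, $\rho\le\sigma$, and $|\sigma''|\le C\sigma^{1/2}$. By the Cauchy--Schwarz inequality, $E=\iint\chi\sigma u^2$ therefore satisfies $E\le CR^{5/2}E^{1/2}+CR^2$. Hence $E\le CR^5$, and $\sigma\ge1/16$ on $[0,R/2]$. Reflection takes care of $x<0$, and \eqref{KO1} follows.

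Let $\zeta\in C_0^\infty((-5,5))$ equal $1$ on $[-4,4]$. Put $\zeta_R=\zeta(\cdot/R)$ and $U(t)=\int\zeta_R^2u\,dx$. Then
\[
U''=-\int(\zeta_R^2)''u^2\,dx-\frac13\int(\zeta_R^2)''''u\,dx .
\]
By \eqref{KO1}, $\int_J(|U|+|U''|)\,dt\le CR^3$, and so $\max_J|U|\le CR^3$. Since $q_2=\frac32u$, inequality \eqref{ric} gives $\int_{-4R}^{4R}|\phi|^2dx\le CR^3$. This implies \eqref{KO2}.
\end{proof}

Fix such an interval $J\ni t_0$ and define
\[
M=40(C_0+1),\qquad\delta=\frac1{40M},\qquad J_0=J\cap[t_0-\delta,t_0+\delta].
\]
Note that $\delta$ does not depend on $t_0\in J$. For a large parameter $k$ we put
\begin{equation}\label{par}
R=k/M,\qquad\beta=(C_0+1)R^2,\qquad\text{so that}\quad kR=40\beta,\quad k^2\delta=\beta .
\end{equation}
Constants implied by $O(\cdot)$ and $\asymp$ are independent of $k$ and of $t\in J$.

For a function $\psi$ let $v_\psi=(\psi,\psi_x/k,\psi_{xx}/k^2)|_{x=0}$, and let $\Sigma(y_1,y_2,y_3)=(y_2,y_3,y_1)$. If $L\psi=k^3\psi$ near $x=0$, then
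\begin{align*}
(P\psi)_x&=(k^3-q_3+u_x)\psi-\tfrac12u\psi_x,\\
(P\psi)_{xx}&=(u_{xx}-q_{3,x})\psi+(k^3-q_3+\tfrac12u_x)\psi_x-\tfrac12u\psi_{xx}.
\end{align*}
Consequently
\begin{equation}\label{B}
v_{P\psi}=Bv_\psi,\qquad B=k^2\Sigma^2+O(1),
\end{equation}
and this holds also for complex $k$ with $|k|\ge1$. Let $S(t)$ be the solution of $S'=BS$ with $S(t_0)$ equal to the identity.

The main step is to construct a substitute for the free solution $e^{kx+k^2t}$.

\begin{lemma}\label{lBar}
Assume \eqref{Bsq} and \eqref{H}. For all large $k$ the following hold.

\noindent\textup{(i)} There is $\Psi>0$ on $[-R,R]\times J_0$, smooth in $x$ and $C^1$ in $t$, with
\[
\Psi_t\ge\Psi_{xx}+u\Psi,\qquad|\ln\Psi-kx|\le6\beta .
\]
\textup{(ii)} There is a Lax solution $\psi$ for $\lambda=k^3$, whose initial value depends only on $L(t_0)$, $k$, and $M$, such that for $t\in J_0$ the components of $v_\psi(t)$ are positive and their ratios are at most $4$.
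\end{lemma}

\begin{proof}
\emph{Step 1: the equation in $x$.} Fix $t\in J$ and put $\kappa=(k^3-\mu(t))^{1/3}=k+O(k^{-2})$. For a function $f$ let $Y_f=(f,\kappa^{-1}A_1f,\kappa^{-2}A_2A_1f)$. Then
\[
Y_f'=(\diag\phi+\kappa\Sigma)Y_f+\big(0,0,\kappa^{-2}(L-k^3)f\big).
\]
Let $\Phi(x,y)$, $x\ge y$, be the propagator of the homogeneous system, and let $\alpha=\int_y^x|\phi|$. The entries of $\Sigma$ are nonnegative. Expanding $\Phi$ in powers of $\kappa$ therefore gives the entrywise bounds
\begin{equation}\label{ent}
e^{-\alpha}e^{\kappa(x-y)\Sigma}\le\Phi(x,y)\le e^{\alpha}e^{\kappa(x-y)\Sigma}.
\end{equation}
The entries of $e^{s\Sigma}$ are the sums $\sum_{l\equiv i\,(\mathrm{mod}\,3)}s^l/l!$. They differ from $e^s/3$ by at most $\frac23e^{-s/2}$. Thus they lie in $[e^s/6,e^s]$ for $s\ge1$. For $s=1$ they lie in $(1/2,6/5)$.

The homogeneous system is traceless, so the cross product $Z$ of two solutions obeys $Z'=-(\diag\phi+\kappa\Sigma)^\top Z$. Since $Z\cdot\Sigma Z\ge-\frac12|Z|^2$,
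\begin{equation}\label{cross}
|Z(x)|\le e^{\kappa(x-y)/2+\alpha}|Z(y)| .
\end{equation}
Finally, apply Lemma \ref{lInt} to $L-\mu$ near $x=0$, after a scaling independent of $t\in J$. It gives $\int_{-1}^1|\phi|^2dx=O(1)$ and $\|N^{\pm1}\|=O(1)$. In particular
\begin{equation}\label{vY}
v_f=\big(1+O(1/k)\big)Y_f(0),
\end{equation}
where $O(1/k)$ stands for a matrix.

\emph{Step 2: a distant source.} Fix $\zeta_0\ge0$ in $C_0^\infty((-1,0))$ with integral $1$, and put $\zeta(x)=\zeta_0(x+2R)$. Let $f$ and $g$ be the solutions of
\[
(L-k^3)f=\zeta,\qquad(L-k^3)g=P\zeta
\]
that vanish for $x\le-2R-1$. They are smooth in $(x,t)$. Since $\pa_t-P$ commutes with $L$,
\begin{equation}\label{fg}
f_t-Pf=-g .
\end{equation}
Put $\nu(t)=\int|P\zeta|\,dx$. Then $\int_J\nu\,dt=O(R^{5/2})$ by \eqref{KO1}.

We now use Duhamel's formula with \eqref{ent}, \eqref{cross}, and \eqref{KO2}, and absorb factors $e^{O(R)}$ into $e^{R^2}$. For $|x|\le R$ we find that $Y_f(x)$ has positive components, and that $Z=Y_f\times Y_g$ and $f$ satisfy
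\begin{equation}\label{fsize}
|\ln f-k(x+2R)|\le\beta,\qquad|Z|\le\nu\,e^{k(x+2R)/2+2\beta}.
\end{equation}
Since $k(x+2R)\ge40\beta$, it follows that
\begin{equation}\label{small}
|Z|/f^2\le\nu e^{-56\beta},\qquad|x|\le R .
\end{equation}
Next, $Y_f(0)=\Phi(0,-1/\kappa)Y_f(-1/\kappa)$, and $\alpha=O(k^{-1/2})$ on $[-1/\kappa,0]$. By \eqref{ent} and \eqref{vY}, the components of $v_f$ are positive and their ratios are at most $3$.

\emph{Step 3: the equation in $t$.} Let $\Psi_0=\gamma(t)f$, where $\gamma'/\gamma=(g/f)(0,t)$ and $\Psi_0(0,t_0)=1$. By \eqref{fg},
\[
(\pa_t-P)\Psi_0=\varepsilon\Psi_0,\qquad\varepsilon(x,t)=(g/f)(0,t)-(g/f)(x,t).
\]
We have $|(g/f)_x|\le\kappa|Z|/f^2$. Also $Y_{\varepsilon\Psi_0}=\gamma(gY_f-fY_g)/f$ at $x=0$, and this vector has norm at most $\Psi_0|Z|/f^2$. Put $\eta=\nu e^{-50\beta}$ and $v=v_{\Psi_0}$. Then \eqref{small} and \eqref{vY} give
\[
\max_{|x|\le R}|\varepsilon|\le\eta,\qquad|v_{\varepsilon\Psi_0}|\le\eta|v|,\qquad\int_J\eta\,dt\le e^{-40\beta}.
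\]
By \eqref{B}, $v'=Bv+v_{\varepsilon\Psi_0}$ with $\|B\|\le2k^2$. Hence $\ln|v|$ differs from its value at $t_0$ by at most $2\beta+1$ on $J_0$. Since $|v|\asymp\Psi_0(0,t)$, we get $|\ln\Psi_0(0,t)|\le3\beta$. Then $|\ln\Psi_0-kx|\le5\beta$ by \eqref{fsize}. Thus $\Psi=\Psi_0\exp\int_{t_0}^t\eta$ has the properties in (i).

For (ii), take the Lax solution with $v_\psi(t)=S(t)v(t_0)$. By Duhamel's formula, $|v_\psi-v|\le e^{2\beta}e^{4\beta}e^{-40\beta}$ on $J_0$. This is negligible compared with the components of $v$, which are at least $e^{-3\beta}/3$.
\end{proof}

Part (i) prevents zeros from arriving from infinity.

\begin{lemma}\label{lNod}
Assume \eqref{Bsq} and \eqref{H}. Let $\psi$ be a Lax solution for $\lambda=0$, and let $t_0<t_1\in J_0$. Every connected component of $\{\psi\ne0\}$ in $\bbR\times[t_0,t_1]$ meets the line $t=t_0$.
\end{lemma}

\begin{proof}
The vector $y=(\psi,A_1\psi,A_2A_1\psi)$ is $O(1)$ at $x=0$ by Lemma \ref{lInt}(ii), and it obeys $|y'|\le(|\phi|+1+|\mu|)|y|$. By \eqref{KO2}, $|\psi|\le e^\beta$ on $[-R,R]\times J$ for large $k$.

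Let $\Xi$ be the sum of $\Psi$ and the mirror image of the corresponding function for the reflected solution. Then $\Xi$ is a positive supersolution of $\pa_t-P$, with
\[
\Xi(\pm R,t)\ge e^{34\beta},\qquad\Xi(x,t)\le2e^{k|x|+6\beta}.
\]
Suppose that a component $\Omega$ misses $t=t_0$. On the parabolic boundary of $\Omega\cap\{|x|<R\}$, either $\psi=0$ or $|x|=R$. The maximum principle gives
\[
|\psi|\le e^{-33\beta}\Xi\le2e^{k|x|-27\beta}\quad\text{on }\Omega\cap\{|x|<R\}.
\]
Since $\beta$ is a positive multiple of $k^2$, letting $k\to\infty$ shows that $\psi=0$ on $\Omega$. This is a contradiction.
\end{proof}

\begin{theorem}\label{tRange}
Let $(u,w)$ solve \eqref{Bsq} on $\bbR\times I$ and satisfy \eqref{H}. Then every factorization of $L(t_0)$ extends uniquely to a smooth solution of \eqref{mBsq} on $\bbR\times I$ with Miura transform $L$. In particular, a solution of \eqref{Bsq} is the Miura transform of a solution of \eqref{mBsq} if and only if $L(t)$ has a factorization for every $t\in I$.
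\end{theorem}

\begin{proof}
Since $\delta$ depends only on $J$, and by time reversal, it suffices to extend the factorization to $J_0\cap\{t\ge t_0\}$. Take $\psi_1,\psi_2,\psi_3$ as in Lemma \ref{lAlg}(iii), with $W_1,W_2>0$ at $t_0$. The Wronskian $W_3$ never vanishes. Lemma \ref{lNod} gives $\psi_1\ge0$, and the strong maximum principle gives $\psi_1>0$.

For $W_2$ we use a nodal argument of Sturm's type (cf.\ \cite{An88}). The quotient $F=\psi_2/\psi_1$ is strictly increasing in $x$ at $t_0$. Suppose that $F(x,t_1)>c>F(x',t_1)$ for some $x<x'$ and some later $t_1\in J_0$. Apply Lemma \ref{lNod} to $\psi_2-c\psi_1$. It yields paths in $\bbR\times[t_0,t_1]$ from $(x,t_1)$ to some $(y,t_0)$ and from $(x',t_1)$ to some $(y',t_0)$, with $F>c$ on the first and $F<c$ on the second. Then $y>y'$, so the paths intersect, which is impossible.

Hence $G=F_x\ge0$. This function solves $G_t=G_{xx}+2(G\psi_{1,x}/\psi_1)_x$ and is positive at $t_0$. By the strong maximum principle, $W_2=\psi_1^2G>0$. Lemma \ref{lAlg}(iii) completes the proof.
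\end{proof}

Part (ii) of Lemma \ref{lBar} leads to a counterpart of Widder's theorem. The last step of the proof adapts the Phragm\'en--Lindel\"of argument known from Borg--Marchenko uniqueness theorems (cf.\ \cite{Be01}).

\begin{theorem}\label{tUnique}
Two solutions of \eqref{Bsq} on $\bbR\times I$ that satisfy \eqref{H} and agree at $t_0$ are equal. Consequently, any two real smooth solutions of \eqref{mBsq} on $\bbR\times I$ that agree at $t_0$ are equal.
\end{theorem}

\begin{proof}
The second statement follows from the first and Lemma \ref{lAlg}(iii). For the first, let $L$ and $\ti L$ be the two Lax operators, and choose a common constant $C_0$. It suffices to prove that $L(t)=\ti L(t)$ for $t\in J_0$.

\emph{Step 1: an invariant line and plane.} Let $v(t)=S(t)v(t_0)$ be the vector from Lemma \ref{lBar}(ii). Apply the same lemma to the solution $(u,w)(-x,-t)$, and change variables back. We obtain $\psi^*$ with $L^*\psi^*=k^3\psi^*$ and $\psi^*_t=-P\psi^*$, such that the vector
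\[
\omega(t)=\big(k^{-2}(\psi^*_{xx}+\tfrac32u\psi^*),\,-k^{-1}\psi^*_x,\,\psi^*\big)\big|_{x=0}
\]
has positive components with ratios at most $5$ on $J_0$. Both $v(t_0)$ and $\omega(t_0)$ depend only on $L(t_0)$, $k$, and $M$.

Let $\psi$ be any Lax solution for $\lambda=k^3$. Let $\chi(x)$ equal $0$ near $-\infty$ and $1$ near $+\infty$. The Lagrange identity gives
\[
k^2\,\omega\cdot v_\psi=\int\psi^*(L-k^3)(\chi\psi)\,dx .
\]
The time derivative of the right side is $\int\psi^*(L-k^3)(\pa_t-P)(\chi\psi)\,dx$. It vanishes because $(\pa_t-P)(\chi\psi)$ has compact support in $x$. Hence $S(t)$ maps $\omega(t_0)^\perp$ onto $\omega(t)^\perp$.

\emph{Step 2: growth rates.} Put $\one=(1,1,1)$ and $s=t-t_0$. By \eqref{B} and the positivity of $v$,
\[
(\one\cdot v)'=(k^2+O(1))\,\one\cdot v,\qquad\text{so}\qquad|v(t)|\asymp e^{k^2s}|v(t_0)| .
\]
Let $z(t)=S(t)z_0$ with $z_0\perp\omega(t_0)$, and let $\Pi$ be the orthogonal projection onto $\one^\perp$. Since $z\perp\omega$ and $\omega$ has positive components, $|z|\le2|\Pi z|$. The matrix $\Sigma^2$ fixes $\one$ and acts on $\one^\perp$ as a rotation by $2\pi/3$. Thus
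\[
(|\Pi z|^2)'=(-k^2+O(1))|\Pi z|^2,\qquad\text{so}\qquad|z(t)|\asymp e^{-k^2s/2}|z_0| .
\]
The angle between $v(t)$ and $\omega(t)^\perp$ is bounded below. Therefore, for $\xi=c\,v(t_0)+z_0$,
\[
|S(t)\xi|\asymp e^{k^2s}|c\,v(t_0)|+e^{-k^2s/2}|z_0| .
\]
The right side is the same for $L$ and $\ti L$. We conclude that $S(t)\ti S(t)^{-1}$ is bounded as $k\to+\infty$.

\emph{Step 3: an entire function.} Fix $t\in J_0$. Let $\psi$ and $\ti\psi$ be Lax solutions for $L$ and $\ti L$ with the same $\lambda$ and the same initial value, complex values now being allowed. Let $T(\lambda)$ be the matrix that maps $(\ti\psi,\ti\psi_x,\ti\psi_{xx})(0,t)$ to $(\psi,\psi_x,\psi_{xx})(0,t)$. It is entire in $\lambda$, and
\[
T_{ij}(k^3)=k^{i-j}\big(S(t)\ti S(t)^{-1}\big)_{ij}.
\]
By \eqref{B}, its order is at most $2/3$. By Step 2, $T_{1j}(\lambda)=O(|\lambda|^{(1-j)/3})$ as $\lambda\to+\infty$. Step 2 for the reflected solutions gives the same bound as $\lambda\to-\infty$. An entire function of order less than $1$ that is bounded on $\bbR$ is constant. So $T_{11}$ is constant and $T_{12}=T_{13}=0$. In other words, $\psi(0,t)=\theta\ti\psi(0,t)$, with $\theta$ independent of the pair $\psi,\ti\psi$.

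The origin may be replaced by any point $x_0$ without changing $M$ or $\delta$. Indeed, the proof of Lemma \ref{lBar} then uses \eqref{KO2} only on $[x_0-3R,x_0+3R]$, which lies in $[-4R,4R]$ once $R\ge|x_0|$. All other constants affect only how large $k$ must be. Thus
\[
\psi(x,t)=\theta(x)\ti\psi(x,t),\qquad x\in\bbR .
\]
Apply this to a basis of Lax solutions for $\lambda=0$. The functions $\ti\psi_j$ have no common zero, so $\theta$ is smooth, and $W_3=\theta^3\ti W_3$. Both Wronskians are nonzero and independent of $x$, so $\theta$ is a nonzero constant. Hence $\ker L(t)=\ker\ti L(t)$, and $L(t)=\ti L(t)$.
\end{proof}

The earlier uniqueness theorems known to us for the Boussinesq equation are set in Sobolev spaces (see, e.g., \cite{BS88}, \cite{HG26}). For the KdV equation, uniqueness of bounded solutions was proved in \cite{CKV24}, and smooth examples of nonuniqueness on subdomains of the plane were given in \cite{CK89}.

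\begin{remark}
Theorem \ref{tUnique} is a nonlinear effect. The linearization of \eqref{mBsq} at $\phi=0$ is equivalent to the free Schr\"odinger equation, for which Tychonoff's series gives nonzero smooth solutions vanishing for $t\le0$.

Theorem \ref{tRange} does not extend to all GD flows. The operators of Theorem \ref{tSharp}, including those with $n=4$ and $m=2$, have a factorization at every time, and yet some of their factorizations do not extend.
\end{remark}

\begin{remark}
We do not know whether a factorization at one time implies \eqref{H} for every solution of \eqref{Bsq}. By Theorem \ref{tOsgood} it does if $|u|\le h(|x|)^2$ and $|u_x+w|\le h(|x|)^3$ with $h$ as in \eqref{osg}. The optimality of \eqref{osg} has been proved here only when $m$ is a proper divisor of $n$. Finally, the proof of Lemma \ref{lKO} requires $t_0$ to be an interior point of the time interval, and we make no assertion about data given at an endpoint.
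\end{remark}

\end{document}
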